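\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\resF}{\mathfrak{f}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The zeta function of $\SL_2(\OO)$]{The representation zeta function of $\SL_2(\OO)$ in residual characteristic two, and applications}
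\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of irreducible representations of $\SL_2(\OO)$ of each level and each degree, where $\OO$ is the ring of integers of any non-archimedean local field of residual characteristic two, by restricting inducing data from $\GL_2(\OO)$. The resulting formula for the representation zeta function depends only on the size of the residue field and the valuation of $2$. For $\OO=\mathbb{F}_q[[t]]$ it shows that the zeta function is rational, with a double pole at $s=1$. As an application, we compute the zeta function of the norm-one group of a quaternion algebra over any such field.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\OO$ and residue field of order $q$. The group $\SL_2(\OO)$ has finitely many continuous irreducible complex representations $\sigma$ of each degree. They are counted by its \emph{representation zeta function}
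$$
\zeta(s)=\sum_\sigma(\dim\sigma)^{-s}.
$$
When $q$ is odd, $\zeta$ depends only on $q$ and was computed by A.~Jaikin-Zapirain \cite{Jaikin}. When $q$ is even, it has been known, as far as we are aware, only for $\OO=\mathbb{Z}_2$, through the work of A.~Nobs and J.~Wolfart \cite{NW} in 1976. In this paper we compute $\zeta$ for every $\OO$ with $q$ even (Theorem~\ref{T:zeta}). We also obtain the contribution of each level separately (Propositions~\ref{P:ss} and \ref{P:level}).

The case of characteristic two has been the least understood. In characteristic zero, the zeta function of a compact $p$-adic analytic group is a finite sum $\sum n_i^{-s}f_i(p^{-s})$ with $f_i$ rational, whenever it is defined \cite{Jaikin,SZ}. The proofs do not apply in positive characteristic. For $\SL_2(\mathbb{F}_q[[t]])$ with $q$ even, J.~H\"as\"a and A.~Stasinski \cite{HaSt} showed that the abscissa of convergence lies in $[1,5/2]$. M.~Hassain and P.~Singla \cite{HS} then proved that it equals $1$, computed the degrees at the levels $2$, $4$ and $6$ for $q=2$, and found that the group algebras of the finite quotients can differ from their counterparts in characteristic zero. See also \cite{Hassain}, where representations are constructed in characteristic zero at levels that are large compared with the ramification index.

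Our formula shows that rationality does hold in characteristic two. The pole at $s=1$ is double there, whereas it is simple in characteristic zero, and $\zeta(-2)=0$ in both cases (Corollary~\ref{C:poles}). We also decide exactly when two rings with the same residue field give isomorphic group algebras at level $r$ (Corollary~\ref{C:algebra}).

We follow M.~Nevins \cite{Nevins} in passing to the derived group. She restricts a toral supercuspidal representation to the derived group by restricting its inducing datum. Mackey theory gives summands indexed by $G/TG^1$, and genericity of the datum shows that they are irreducible and distinct \cite[Theorem 5.2]{Nevins}. She then uses these branching rules to describe the dual of a compact group over $\OO$, for odd $q$. We treat $\GL_2(\OO)\supset\SL_2(\OO)$ by Clifford theory, counting self-twists. For even $q$ the data are not generic, and certain unipotent elements may intertwine the restricted datum. These elements already appear in \cite{HaSt,HS}, and the difficulty has been to say how often they intertwine.

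We reduce this question to the triviality of one explicit function of one variable (Proposition~\ref{P:criterion}). From it we extract an exact average (Lemma~\ref{L:average}) and an additive polynomial of degree at most four that governs the leading terms (Lemma~\ref{L:leading}). Together these determine the whole distribution. For data coming from ramified supercuspidal representations, the polynomial is essentially the cubic familiar from the theory of exceptional representations \cite{Weil,Kutzko,BH}.

As an application, we compute the zeta function of the norm-one group of the quaternion division algebra over $F$ (Theorem~\ref{T:quaternion}). The formulas in \cite{AKOV,Shechter} assume that $q$ is odd.

The plan is as follows. Section~\ref{S:notation} fixes notation. In Section~\ref{S:derived} we recall the necessary Clifford theory and treat the representations of semisimple type. The remaining representations are constructed in Section~\ref{S:datum}, and their self-twists are determined in Section~\ref{S:twists}. The main theorem is proved in Section~\ref{S:zeta}, and the quaternion algebra is treated in Section~\ref{S:quaternion}. We close with some examples in Section~\ref{S:remarks}.

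\section{Notation and quadratic characters}\label{S:notation}

From now on $q$ is even. Let $\pp=\varpi\OO$ be the maximal ideal, $\resF$ the residue field and $\val$ the normalized valuation. Set $e=\val(2)$, so that $e=\infty$ in characteristic two. We write elements of $\resF$ for arbitrary lifts to $\OO$ when the choice does not matter. Let $\psi_0(\xi)=(-1)^{\mathrm{Tr}_{\resF/\mathbb{F}_2}(\xi)}$, and note that $\psi_0(\xi^2)=\psi_0(\xi)$.

The \emph{conductor} of a character of $\OO^\times$ is the least $f\geq0$ for which it is trivial on $\OO^\times\cap(1+\pp^f)$. Let $\XX_f$ be the group of characters $\chi$ of conductor at most $f$ with $\chi^2=1$, and let $\nu_f$ be the number of those of conductor exactly $f$. Put
$$
\FF=\{2n\mid 1\leq n\leq e\}\cup\{2e+1\},
$$
where here and below all terms indexed by $2e+1$ are omitted if $e=\infty$.

\begin{lemma}\label{L:quadratic}
The conductor of a nontrivial quadratic character of $\OO^\times$ lies in $\FF$. For $1\leq n\leq e$ we have $|\XX_{2n}|=q^n$ and $\nu_{2n}=(q-1)q^{n-1}$. Moreover $\nu_{2e+1}=q^e$.
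\end{lemma}

\begin{proof}
Squaring is bijective on $\resF^\times$. For $1\leq n<e$ it maps the $n$th graded piece of $1+\pp$ isomorphically to the $2n$th. It maps the $e$th piece onto a subgroup of index two in the $2e$th, and every element of $1+\pp^{2e+1}$ is a square. So $\OO^\times/(\OO^\times)^2$ has a graded piece of order $q$ in each odd degree below $2e$, one of order $2$ in degree $2e$, and no others.
\end{proof}

We put $\mu_f=q^{1-f}\nu_f$, so that $\mu_{2n}=(q-1)q^{-n}$ and $\mu_{2e+1}=q^{-e}$. For $\chi\in\XX_{2n}$ define $\gamma_n(\chi)\in\resF$ by
$$
\chi(1+\xi\varpi^{2n-1})=\psi_0(\gamma_n(\chi)^2\xi)\qquad(\xi\in\resF).
$$
For $1\leq n\leq e$, the map $\gamma_n\colon\XX_{2n}\to\resF$ is a surjective homomorphism with kernel $\XX_{2n-2}$.

\section{On restrictions from $\GL_2(\OO)$ to $\SL_2(\OO)$}\label{S:derived}

Set $G=\GL_2(\OO)$, $G^1=\SL_2(\OO)$ and $K_r=1+\varpi^rM_2(\OO)$. The \emph{level} of a representation of $G$ or $G^1$ is the least $r\geq1$ for which it factors through reduction modulo $\pp^r$. The representations of $G^1$ of level one are those of $\SL_2(\resF)$, and they contribute
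$$
\zeta_1(s)=1+q^{-s}+\tfrac{q-2}{2}(q+1)^{-s}+\tfrac q2(q-1)^{-s}.
$$

For an irreducible representation $\rho$ of $G$ and a character $\chi$ of $\OO^\times$, write $\chi\rho=(\chi\circ\det)\otimes\rho$. Let
$$
X(\rho)=\{\chi\mid\chi\rho\cong\rho\}
$$
be the group of \emph{self-twists}. Comparing central characters shows that its elements are quadratic.

Since $G/G^1$ is abelian, Clifford theory gives the following. Each irreducible representation of $G^1$ occurs in an irreducible representation of $G$ of the same level. Two irreducible representations of $G$ have a common constituent on $G^1$ exactly when they are twists of one another, and then their restrictions agree. Finally, $\End_{G^1}(\rho)$ has a basis consisting of one isomorphism $\rho\to\chi\rho$ for each $\chi\in X(\rho)$. If these commute, which is automatic when $|X(\rho)|\leq2$, then $\rho|_{G^1}$ is a sum of $|X(\rho)|$ inequivalent representations of equal degree.

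Fix $r\geq2$. If $\rho$ is trivial on $K_r$, then $K_{r-1}$ acts through characters
$$
1+\varpi^{r-1}Y\mapsto\psi_0(\tr(\bar\beta Y)),
$$
where $\bar\beta$ runs over one conjugacy class in $M_2(\resF)$. The constituents of $\rho|_{G^1}$ have level $r$ if and only if $\bar\beta$ is not scalar. Twisting by a character of conductor at most $r$ adds a scalar to $\bar\beta$, and every scalar arises in this way. So up to twisting there are two cases. Either $\bar\beta$ has distinct eigenvalues and we say $\rho$ has \emph{semisimple type}, or $\bar\beta$ is a nonzero nilpotent matrix and we say $\rho$ has \emph{nilpotent type}.

Throughout we abbreviate
$$
A=2^{s+2}-1.
$$

\begin{proposition}\label{P:ss}
The irreducible representations of $G^1$ of level $r\geq2$ which lie under representations of semisimple type contribute to $\zeta(s)$ the sum
$$
\frac12\sum_{\ep=\pm1}\bigl((q+\ep)q^{r-1}\bigr)^{-s}\Bigl((q-\ep)(q-1)q^{r-2}+A\nu_r\Bigr).
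$$
\end{proposition}

\begin{proof}
Let $\LL=\OO\times\OO$ if $\ep=1$, and let $\LL$ be the unramified quadratic extension of $\OO$ if $\ep=-1$. Write $g\mapsto\bar g$ for its involution, $\Nm$ for its norm and $\LL^1=\ker\Nm$.

We use the standard parametrization; see \cite{Stasinski} and \cite[\S\S19--20]{BH}. The representations of semisimple type are the $\rho(\theta)$, where $\theta$ is a character of $(\LL/\pp^r\LL)^\times$ such that $\bar\theta/\theta$ is nontrivial on $1+\pp^{r-1}\LL$. The only equivalences are $\rho(\theta)\cong\rho(\bar\theta)$. The degree is $(q+\ep)q^{r-1}$, and $\chi\rho(\theta)\cong\rho(\theta\cdot\chi\circ\Nm)$.

The maps $\Nm\colon\LL^\times\to\OO^\times$ and $g\mapsto\bar g/g$ from $\LL^\times$ to $\LL^1$ are surjective, also on each congruence subgroup. Hence twist classes correspond to the sets $\{\phi,\phi^{-1}\}$, where $\phi=\theta|_{\LL^1}$ is any of the $(q-\ep)(q-1)q^{r-2}$ characters of $\LL^1$ of conductor $r$.

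A nontrivial self-twist $\chi$ is a solution of $\chi(\Nm\, g)=\phi(\bar g/g)$. There is one if $\phi^2=1$ and none otherwise. The same equation is a conductor-preserving bijection between the quadratic characters of $\OO^\times$ and those of $\LL^1$. So $\nu_r$ of the characters $\phi$ each give two representations of half the degree, and the others give one representation for each pair. Since $2\cdot2^s-\frac12=\frac12A$, the formula follows.
\end{proof}

\section{Representations of nilpotent type}\label{S:datum}

Fix $r\geq2$ and put $a=\lceil r/2\rceil$ and $b=\lfloor r/2\rfloor$. Choose an additive character $\Psi$ of $\OO/\pp^r$ with $\Psi(\xi\varpi^{r-1})=\psi_0(\xi)$. The construction below is the usual one for ramified supercuspidal representations \cite[\S15]{BH}; compare \cite{Stasinski}. We give it in a form that does not depend on the parity of $r$.

\subsection{The datum}
Let $\PP=\smat{\pp&\pp\\ \OO&\pp}$ be the radical of an Iwahori order. Then
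$$
\PP^{r-1}=\begin{bmatrix}\pp^b&\pp^a\\ \pp^{a-1}&\pp^b\end{bmatrix},\qquad
\PP^{r}=\begin{bmatrix}\pp^a&\pp^{b+1}\\ \pp^{b}&\pp^a\end{bmatrix}.
$$
Put $H=1+\PP^{r-1}$, which contains $K_{r-1}$. The formula $\psi_\beta(1+Y)=\Psi(\tr(\beta Y))$ identifies $\beta\in\PP/\PP^r$ with a character of $H/(1+\PP^{2r-2})$, and all characters of this quotient arise.

Let $\bar\beta_0=\smat{0&0\\1&0}$. Let $I$ be the group of $g\in G$ commuting with $\bar\beta_0$ modulo $\pp$. It contains $H$ as a normal subgroup, and $[G:I]=q^2-1$. For $\tau,\delta\in\pp$ put
$$
\beta(\tau,\delta)=\begin{bmatrix}0&-\delta\\1&\tau\end{bmatrix}.
$$

\begin{lemma}\label{L:orbits}
Consider those $\beta\in\PP$ which reduce to $\bar\beta_0$.
\begin{enumerate}[(a)]
\item Each is $I$-conjugate to $\beta(\tr\,\beta,\det\beta)$. The $I$-orbit of $\psi_\beta$ determines, and is determined by, $\tr\,\beta$ modulo $\pp^a$ and $\det\beta$ modulo $\pp^{b+1}$.
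\item If $\beta=\beta(\tau,\delta)$ and $T=\OO[\beta]^\times$, then the stabilizer of $\psi_\beta$ in $I$ is $J=TH$, and $[I:J]=q^{r-2}$. The class of $g_0+g_1\beta\in T$ in $J/H$ is given by $g_0$ modulo $\pp^b$ and $g_1$ modulo $\pp^{a-1}$. In particular $|J/H|=(q-1)q^{r-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the first standard basis vector. The matrix with columns $v$ and $\beta v$ lies in $I$ and conjugates $\beta$ to companion form. Changing $\beta$ by an element of $\PP^r$ changes its trace by an element of $\pp^a$, and its determinant by an element of $\tr(\PP^{r+1})+\pp^r=\pp^{b+1}$. Conversely, companion matrices satisfying these congruences agree modulo $\PP^r$. This proves (a).

Since $(g_0+g_1\beta)v$ has coordinates $(g_0,g_1)$, we have $I=TP$, where
$$
P=\{\smat{1&y\\0&z}\mid y\in\pp,\ z\in1+\pp\}.
$$
If $p\in P$ fixes $\psi_\beta$, then $p\beta-\beta p\in\PP^r$. Applying this matrix to $v$ gives $y\in\pp^a$ and $z-1\in\pp^b$, so $p\in H$. Hence the stabilizer is $TH$, and its index is $[P:P\cap H]=q^{a-1}q^{b-1}$. The description of $J/H$ is read off from the entries of $\PP^{r-1}$.
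\end{proof}

The abelian group $T$ fixes $\psi_\beta$, so $\psi_\beta$ extends to a character $\theta$ of $J$. The extensions are permuted simply transitively by the characters of $J/H$. We call $(\tau,\delta,\theta)$ a \emph{datum} and set $\rho(\tau,\delta,\theta)=\Ind_J^G\theta$.

\begin{proposition}\label{P:param}
Let $\tau$ and $\delta$ run over representatives of $\pp/\pp^a$ and $\pp/\pp^{b+1}$, and let $\theta$ run over the extensions of $\psi_{\beta(\tau,\delta)}$. Then $\rho(\tau,\delta,\theta)$ runs exactly once over the representations of level $r$ and nilpotent type. There are $(q-1)q^{2r-3}$ of them, each of degree $(q^2-1)q^{r-2}$.
\end{proposition}

\begin{proof}
The group $I$ is the stabilizer in $G$ of the character of $K_{r-1}$ attached to $\bar\beta_0$. So induction is a bijection from the irreducible representations of $I$ above this character to the representations of nilpotent type. This character is trivial on $1+\PP^{2r-2}$, so $H$ acts in such a representation of $I$ through characters $\psi_\beta$ with $\beta$ reducing to $\bar\beta_0$. Now apply Clifford theory to $H\subset I$, using Lemma~\ref{L:orbits}.
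\end{proof}

\subsection{Twisting the datum}
A self-twist of a representation of nilpotent type has conductor at most $r-1$, since it must preserve the nilpotence of $\bar\beta$. So let $\chi$ be quadratic of conductor $f$, with $2\leq f\leq r-1$, and put
$$
h=r-f,\qquad i=\max(0,f-a).
$$
Note that $i\leq a-1$. Since $2b\geq f$, we may choose $c\in\pp$ with $\val(c)=h$ and
$$
\chi(1+y)=\Psi(cy)\qquad(y\in\pp^b).
$$
As $\chi^2=1$, we have $2c\in\pp^a$. Given $\beta=\beta(\tau,\delta)$, define for $z\in\OO$
$$
N(z)=\det(1+z\beta)=1+\tau z+\delta z^2,\qquad
\Lambda(z)=\Psi\!\left(\frac{-c^2z}{N(z)}\right)\chi(N(z)).
$$
If $z\in\pp^{a-1}$, then $\tau z\in\pp^b$, $\delta z^2\in\pp^{r-1}$ and $c^2z(N(z)-1)\in\pp^r$. Therefore
\begin{equation}\label{E:deep}
\Lambda(z)=\Psi((c\tau-c^2)z)\qquad(z\in\pp^{a-1}).
\end{equation}

\begin{proposition}\label{P:criterion}
Fix $\tau$, $\delta$ and $\chi$. If $\Lambda$ is not identically $1$ on $\pp^i$, then $\chi$ is not a self-twist of any $\rho(\tau,\delta,\theta)$. If $\Lambda$ is identically $1$ on $\pp^i$, then $\chi$ is a self-twist for exactly the proportion $q^{-i}$ of the characters $\theta$.
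\end{proposition}

\begin{proof}
For $Y\in\PP^{r-1}$ we have $\tr\,Y\in\pp^b$ and $\det Y\in\pp^{r-1}$. So on $H$ we have $(\chi\circ\det)\psi_\beta=\psi_{\beta+c}$. The matrix $\beta+c$ has trace $\tau+2c$ and determinant $\delta+c\tau+c^2$. Since $2c\in\pp^a$, Lemma~\ref{L:orbits} shows that $\chi$ can be a self-twist only if
\begin{equation}\label{E:cong}
c\tau-c^2\in\pp^{b+1}.
\end{equation}
By \eqref{E:deep}, this congruence says that $\Lambda=1$ on $\pp^{a-1}$. As $i\leq a-1$, the proposition holds when \eqref{E:cong} fails, and we now assume \eqref{E:cong}.

Put $u=\smat{1&c\\0&1}\in I$. Then
$$
\Delta:=u\beta u^{-1}-\beta=\begin{bmatrix}c&c\tau-c^2\\0&-c\end{bmatrix}\equiv c\pmod{\PP^r}.
$$
The characters $\psi_\beta$ and $\psi_{\beta+c}$ have the same stabilizer, so $u$ normalizes $J$. The character
$$
\theta^\chi(g)=\chi(\det g)\,\theta(ugu^{-1})
$$
of $J$ extends $\psi_\beta$ and induces to $\chi\rho$. By Proposition~\ref{P:param}, $\chi$ is a self-twist if and only if the character $\Phi=\theta^\chi/\theta$ of $J/H$ is trivial.

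Conjugation by $u$ acts on $J/H$ by $g_0+g_1\beta\mapsto g_0+g_1c+g_1\beta$. Its fixed subgroup is defined by $g_1c\in\pp^b$, that is, by $g_1\in\pp^i$, and has index $q^i$. Multiplying $\theta$ by a character $\eta$ of $J/H$ multiplies $\Phi$ by $\eta^u/\eta$. The characters $\eta^u/\eta$ are exactly the $q^i$ characters trivial on the fixed subgroup. So the restriction of $\Phi$ to that subgroup is independent of $\theta$. If it is nontrivial then $\Phi\neq1$ for all $\theta$, and otherwise $\Phi=1$ for the proportion $q^{-i}$ of them.

It remains to compute this restriction. On a scalar $g_0$ we have $\Phi(g_0)=\chi(g_0^2)=1$. Let $g=1+z\beta$ with $z\in\pp^i$. Then $ugu^{-1}g^{-1}=1+z\Delta g^{-1}$ lies in $H$. We have
$$
g^{-1}\beta=\frac{\beta+z\delta}{N(z)},\qquad \tr\,\Delta=0,\qquad\tr(\Delta\beta)=-c^2,
$$
so $\psi_\beta(ugu^{-1}g^{-1})=\Psi(-c^2z/N(z))$. Hence
\begin{equation}\label{E:PhiLambda}
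\Phi(1+z\beta)=\Lambda(z)\qquad(z\in\pp^i),
\end{equation}
which completes the proof.
\end{proof}

\begin{corollary}\label{C:multone}
If $\rho$ has nilpotent type, then $\rho|_{G^1}$ is a sum of $|X(\rho)|$ inequivalent irreducible representations of equal degree.
\end{corollary}

\begin{proof}
Realize $\rho$ on the functions $\varphi$ on $G$ which transform on the left by $\theta$. For a nontrivial $\chi\in X(\rho)$ we have $\theta^\chi=\theta$. So the operator sending $\varphi$ to $g\mapsto\chi(\det g)\varphi(ug)$ preserves this space and intertwines $\rho$ with $\chi\rho$. The matrices $u$ commute with one another and have determinant $1$, so these operators commute.
\end{proof}

\section{The distribution of self-twists}\label{S:twists}

Choose $\tau$ and $\delta$ independently according to the normalized Haar measure on $\pp$, and then choose $\theta$ uniformly. By Proposition~\ref{P:param}, $\rho=\rho(\tau,\delta,\theta)$ is uniformly distributed among the representations of level $r$ and nilpotent type. Probabilities and expectations refer to this measure. We write $X_f(\rho)=X(\rho)\cap\XX_f$.

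\subsection{An exact average}

\begin{lemma}\label{L:average}
Let $\chi$ be quadratic of conductor $f$, with $2\leq f\leq r-1$. For each fixed $\delta$, the probability that $\chi\in X(\rho)$ is $q^{1-f}$. Hence the expected number of self-twists of conductor $f$ is $\mu_f$.
\end{lemma}

\begin{proof}
Write $\Lambda_\tau$ for $\Lambda$. For $i\leq l\leq f-1$ let $C_l$ be the set of $\tau\in\pp$ such that $\Lambda_\tau=1$ on $\pp^l$. We show by descending induction that $C_l$ is a single coset of $\pp^{f-l}$. Then $C_i$ has measure $q^{1-f+i}$, and Proposition~\ref{P:criterion} gives the result.

If $z\in\pp^{f-1}$ then $N(z)\in1+\pp^f$ and $c^2z\in\pp^r$, so $C_{f-1}=\pp$. Now let $i\leq l\leq f-2$ and $\tau\in C_{l+1}$.

We claim that $\Lambda_\tau$ defines an additive character of $\pp^l/\pp^{l+1}$. If $l\geq a-1$ this follows from \eqref{E:deep}. Otherwise \eqref{E:cong} holds, and hence so does \eqref{E:PhiLambda}. Modulo scalars, the elements $1+z\beta$ with $z\in\pp^l$ form a group with law
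$$
(z,z')\mapsto\frac{z+z'+\tau zz'}{1-\delta zz'}\equiv z+z'\pmod{\pp^{l+1}}.
$$
So $\Lambda_\tau$ is a character of this group which is trivial on the kernel of its map to $\pp^l/\pp^{l+1}$. This proves the claim.

Let $y\in\pp^{f-l-1}$ and $z\in\pp^l$. Replacing $\tau$ by $\tau+y$ changes $N(z)$ by $yz\in\pp^{f-1}$, and $c^2z\cdot yz\in\pp^r$. Therefore
$$
\Lambda_{\tau+y}(z)=\Lambda_\tau(z)\,\chi(1+yz).
$$
As $y$ runs over $\pp^{f-l-1}/\pp^{f-l}$, the last factor runs once over the characters of $\pp^l/\pp^{l+1}$. So exactly one coset of $\pp^{f-l}$ in $C_{l+1}$ lies in $C_l$.
\end{proof}

\subsection{Leading terms}
Let $j=j(\delta)$ be the largest integer $j\leq e$ such that $\delta$ is a square modulo $\pp^{2j}$. When $e=\infty$ we ignore the null set on which $\delta$ is a square.

\begin{lemma}\label{L:j}
For $0\leq n\leq e$, the probability that $j\geq n$ is $q^{-n}$. If $j<e$, then
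$$
\delta\equiv\omega^2+\lambda^2\varpi^{2j+1}\pmod{\pp^{2j+2}}
$$
for some $\omega\in\pp$ and a unique $\lambda\in\resF^\times$. Given $j$, the element $\lambda$ is uniformly distributed.
\end{lemma}

\begin{proof}
Let $n<e$ and $j\geq n$. For $\omega\in\pp$ and $y\in\pp^n$ we have $(\omega+y)^2\equiv\omega^2+y^2$ modulo $\pp^{2n+2}$. Since $\resF$ is perfect, we may therefore write $\delta\equiv\omega^2+\lambda^2\varpi^{2n+1}$ modulo $\pp^{2n+2}$, with $\omega\in\pp$ and $\lambda\in\resF$.

If $\val(y)\leq n$, then $(\omega+y)^2-\omega^2$ has valuation $2\val(y)\leq2n$. So $\omega$ is unique modulo $\pp^{n+1}$, and $\lambda$ is unique. It follows that $j\geq n+1$ exactly when $\lambda=0$. Translating $\delta$ by $\pp^{2n+1}$ shows that $\lambda$ is uniform on $\resF$.
\end{proof}

Write $p_j$ for the probability of the value $j$. Thus $p_j=(1-q^{-1})q^{-j}$ for $j<e$, and $p_e=q^{-e}$.

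For each $\delta$ fix $\omega\in\pp$ as in the lemma, or with $\delta-\omega^2\in\pp^{2e}$ if $j=e$. Set
$$
\delta_1=\delta-\omega^2,\qquad\tau_1=\tau-2\omega,\qquad k=\val(\tau_1).
$$
For fixed $\delta$, the element $\tau_1$ is Haar distributed on $\pp$. Since $\chi$ is trivial on squares,
\begin{equation}\label{E:square}
\chi(N(z))=\chi\!\left(1+\frac{\tau_1z+\delta_1z^2}{(1+\omega z)^2}\right).
\end{equation}

\begin{lemma}\label{L:leading}
Let $\chi$ be quadratic of conductor $f\leq r-1$, and put $y_1=2f-r$ and $y_2=f-k$.
\begin{enumerate}[(a)]
\item Suppose $f=2n$. Put $y_3=n-j$ and $y=\max(y_1,y_2,y_3)$. If $y\leq0$, then $\chi\in X(\rho)$. If $y>0$ and $\chi\in X(\rho)$, then $\gamma_n(\chi)$ is a root of the polynomial $P_n(Z)$ obtained from
$$
Z^4+\kappa Z^2+\lambda Z
$$
by keeping the first, second and third term when $y_1$, $y_2$ and $y_3$, respectively, equals $y$. Here $\kappa\in\resF^\times$ is the leading coefficient of $\tau_1$. In particular, the maximum $y$ is then attained at least twice.
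\item Suppose $f=2e+1$. Put $y_3=e-j$ if $j<e$, and $y_3=1$ if $j=e$. If $\chi\in X(\rho)$ and $\max(y_1,y_2)>y_3$, then $y_1=y_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), if $y\leq0$ then $c^2\in\pp^r$, both $\tau_1$ and $\delta_1$ lie in $\pp^f$, and $i=0$. So $\Lambda=1$, and Proposition~\ref{P:criterion} shows that $\chi\in X(\rho)$ for every $\theta$.

Suppose $y>0$, and put $z=\xi\varpi^{y-1}$. If $i>0$ then $f>a\geq b$, so $y\geq y_1=i+(f-b)>i$. Thus $z\in\pp^i$ in all cases. We have $c^2z\in\pp^{r-1}$ and $\tau_1z,\ \delta_1z^2\in\pp^{f-1}$. For $\xi\neq0$, these three elements have exactly the indicated valuation when $y=y_1$, $y=y_2$ and $y=y_3$, respectively. When $y=y_1$ we have $f>b$, so the leading coefficient of $c$ is $\gamma^2$, where $\gamma=\gamma_n(\chi)$. By \eqref{E:square}, keeping the same terms as in $P_n$,
$$
\Lambda(z)=\psi_0(\gamma^4\xi+\gamma^2\kappa\xi+\gamma^2\lambda^2\xi^2)=\psi_0(P_n(\gamma)\xi).
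$$
If $\chi\in X(\rho)$ this is $1$ for all $\xi$, so $P_n(\gamma)=0$. As $\gamma\neq0$, the polynomial $P_n$ is not a monomial.

In (b), put $y=\max(y_1,y_2)$. As before $\pp^{y-1}\subseteq\pp^i$, and now $\delta_1z^2\in\pp^f$ for $z\in\pp^{y-1}$. If $y_1\neq y_2$, then exactly one of the two factors of $\Lambda$ is nontrivial on $\pp^{y-1}$, so $\chi\notin X(\rho)$.
\end{proof}

Two consequences will be used repeatedly:
\begin{gather}
\XX_{2n}\subseteq X(\rho)\quad\text{if } n\leq j,\ 2n\leq k\text{ and }4n\leq r;\label{E:all}\\
X_{2n}(\rho)=X_{2n-2}(\rho)\quad\text{if } j<n\leq e,\ n+j<k\text{ and }3n+j<r.\label{E:none}
\end{gather}
In the first case $y\leq0$, and in the second $y_3$ is the only maximum. Comparison with Lemma~\ref{L:average} now gives a converse to Lemma~\ref{L:leading}.

\begin{lemma}\label{L:exist}
Suppose $j<n\leq e$, $k\geq n+j$ and $3n+j\leq r$. Then $X_{2n-2}(\rho)=\XX_{2j}$. With probability one, $\gamma_n$ maps $X_{2n}(\rho)$ onto the set of roots of $P_n$ in $\resF$.
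\end{lemma}

\begin{proof}
The first assertion follows from \eqref{E:all} and \eqref{E:none}. For the second, fix $\delta$ and $\gamma\in\resF^\times$. Let $M$ be the number of $\chi\in X_{2n}(\rho)$ with $\gamma_n(\chi)=\gamma$. There are $q^{n-1}$ candidates, so by Lemma~\ref{L:average} the expectation of $M$ is $q^{n-1}q^{1-2n}=q^{-n}$.

We have $y_3>0$ and $y_3\geq y_1$. So by Lemma~\ref{L:leading}, $M$ vanishes outside the event that $k\geq n+j$ and $P_n(\gamma)=0$. This event prescribes $\tau_1$ modulo $\pp^{n+j+1}$, so it has probability $q^{-n-j}$. On it, $M$ is either $0$ or $|X_{2n-2}(\rho)|=q^j$. Since $q^{-n-j}q^j=q^{-n}$, we must have $M=q^j$ almost everywhere on this event.
\end{proof}

\subsection{The size of $X(\rho)$}
Let $f\in\FF$ with $f\leq r-1$, and put $h=r-f$. The pair $(f,j)$ satisfies exactly one of the following conditions:
\begin{center}
\begin{tabular}{ll}
(0)\quad $f\leq2j$ and $h\geq f$; & (I)\quad $f>2j$ and $h>j+f/2$;\\[2pt]
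(II)\quad $f>2j$ and $h=j+f/2$; & (III)\quad $h<f$ and $h<j+f/2$.
\end{tabular}
\end{center}
In cases (0) and (II), $f$ is even. Define
$$
m(j,h)=\begin{cases}2q^j&\text{if }2j<h,\\ q^{\lfloor h/2\rfloor}&\text{if }2j\geq h.\end{cases}
$$

\begin{proposition}\label{P:structure}
Put $X^-=X_{f-1}(\rho)$ and $X^+=X_f(\rho)$. With probability one, the following hold.
\begin{enumerate}[(a)]
\item In case \textup{(0)}, $X^+\neq X^-$ if and only if $k\geq f$, and then $X^+=\XX_f$.
\item In case \textup{(I)}, if $X^+\neq X^-$ then $|X^-|=q^j$ and $[X^+:X^-]=2$.
\item In case \textup{(II)}, write $f=2n$. If $k<n+j$ then $X^+=X^-$. Otherwise $|X^-|=q^j$, and $[X^+:X^-]$ is the number of roots in $\resF$ of $Z^4+\kappa'Z^2+\lambda Z$, where $\kappa'\in\resF$ is the reduction of $\tau_1/\varpi^{n+j}$.
\item In case \textup{(III)}, if $X^+\neq X^-$ then $|X^-|=m(j,h)$ and $[X^+:X^-]=2$.
\end{enumerate}
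\end{proposition}

\begin{proof}
In case (0) we have $y_1,y_3\leq0$, so (a) follows from Lemma~\ref{L:leading}. In case (II) we have $y_1=y_3>0$, so (c) follows from Lemmas~\ref{L:leading} and \ref{L:exist}.

For (b), suppose first that $f=2n$. Then $y_3>\max(0,y_1)$, so a self-twist of conductor $f$ forces $y_2=y_3$, that is, $k=n+j$. Lemma~\ref{L:exist} applies with $P_n=\kappa Z^2+\lambda Z$, which has two roots.

Now suppose $f=2e+1$. The index $[X^+:X^-]$ is at most $2$ by Lemma~\ref{L:quadratic}. Since $h>e+j$ we have $y_1\leq y_3$, so Lemma~\ref{L:leading}(b) gives $y_2\leq y_3$. This says that $k>e+j$ if $j<e$, and that $k\geq2e$ if $j=e$. As $r>3e+j+1$, we get $X^-=\XX_{2j}$ from \eqref{E:all} and \eqref{E:none}.

For (d), the index is at most $2$: this is clear for odd $f$, and for $f=2n$ we have $y_1>\max(0,y_3)$, so $P_n$ is a monomial or $Z^4+\kappa Z^2$. Consider first the case $f=2e+1$, $j=e$ and $h=2e$. Here $y_1=y_3=1$, so $k\geq2e$, and \eqref{E:all} gives $|X^-|=q^e=m(j,h)$.

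In all other cases $y_1>\max(0,y_3)$, so Lemma~\ref{L:leading} gives $k=h$. Put $n_0=\min(j,\lfloor h/2\rfloor)$. As $r>2h$, we have $\XX_{2n_0}\subseteq X^-$ by \eqref{E:all}. Apply Lemma~\ref{L:leading} to a conductor $2n$ with $2n_0<2n<f$. For it, $y>0$ and $y_1-y_2=2n-f<0$. So a self-twist of conductor $2n$ requires $y_2=y_3$, that is, $n=h-j$.

This value exceeds $n_0$ exactly when $2j<h$. In that case $2n<f$ by (III), and $3n+j=2n+h<r$. Lemma~\ref{L:exist} then applies with $P_n=\kappa Z^2+\lambda Z$, and gives $|X^-|=2q^j$. If instead $2j\geq h$, then $X^-=\XX_{2n_0}$ has order $q^{\lfloor h/2\rfloor}$.
\end{proof}

\section{The zeta function of $\SL_2(\OO)$}\label{S:zeta}

Recall that $A=2^{s+2}-1$, and put
$$
C=\frac A2+\frac{q-2}{6q}\,(4^{s+2}-1).
$$

\begin{proposition}\label{P:level}
The irreducible representations of $G^1$ of level $r\geq2$ which lie under representations of nilpotent type contribute $q^{r-1}\bigl((q^2-1)q^{r-2}\bigr)^{-s}E_r$ to $\zeta(s)$, where
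\begin{align*}
E_r=1&+\sum_{1\leq n\leq\min(e,\,r/4)}q^{1-3n}\bigl(q^{n(s+2)}-q^{(n-1)(s+2)}\bigr)
+A\sum_{\mathrm{(I)}}p_j\,\mu_f\,q^{j(s+1)}\\
&+C\sum_{\substack{0\leq j<n\leq e\\3n+j=r}}p_j\,q^{1-n+j(s+1)}
+A\sum_{\mathrm{(III)}}p_j\,\mu_f\,m(j,r-f)^{s+1}.
\end{align*}
The sums marked \textup{(I)} and \textup{(III)} run over the pairs $(f,j)$ with $f\in\FF$, $f\leq r-1$ and $0\leq j\leq e$ that satisfy the indicated condition.
\end{proposition}

\begin{proof}
Let $d=(q^2-1)q^{r-2}$. The twists of $\rho$ of level $r$ and nilpotent type are those by the $(q-1)q^{r-2}$ characters of conductor at most $r-1$. So there are $(q-1)q^{r-2}/|X(\rho)|$ of them. By Corollary~\ref{C:multone}, this twist class contributes $|X(\rho)|^{s+1}d^{-s}$ to $\zeta(s)$. By Proposition~\ref{P:param}, the total contribution is $q^{r-1}d^{-s}$ times the expectation of
$$
|X(\rho)|^{s+2}=1+\sum_{f\in\FF,\ f<r}\bigl(|X_f(\rho)|^{s+2}-|X_{f-1}(\rho)|^{s+2}\bigr).
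$$
We evaluate each difference using Proposition~\ref{P:structure}.

In case (0), with $f=2n$, the event that $j\geq n$ and $k\geq2n$ has probability $q^{-n}q^{1-2n}$. This gives the first sum.

In cases (I) and (III), the difference equals $A|X^-|^{s+1}$ times the number of self-twists of conductor $f$. When that number is nonzero, $|X^-|$ depends only on $j$ and $h$. So Lemma~\ref{L:average} gives the second and fourth sums.

In case (II), the event $k\geq n+j$ has probability $q^{1-n-j}$, and on it $(\kappa',\lambda)$ is uniform on $\resF\times\resF^\times$. The polynomials $Z^4+\kappa'Z^2+\lambda Z$ with four roots in $\resF$ correspond to the two-dimensional $\mathbb{F}_2$-subspaces of $\resF$. There are $(q-1)(q-2)/6$ of these. There are $(q-1)^2$ pairs consisting of a polynomial with $\lambda\neq0$ and a nonzero root. Hence
$$
(q-1)^2-\tfrac12(q-1)(q-2)=\tfrac12q(q-1)
$$
polynomials have exactly two roots. So the index is $2$ with probability $\frac12$, and $4$ with probability $\frac{q-2}{6q}$. This gives the third sum.
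\end{proof}

Propositions~\ref{P:ss} and \ref{P:level} are identities in $s$, so they give the number of representations of each level and degree. It remains to sum over $r$. Put $x=q^{1-s}$ and define
\begin{gather*}
R=\sum_{f\in\FF}\mu_fx^f,\qquad S=\sum_{n=1}^e(1-q^{-n})x^{3n},\qquad U=\sum_{n=1}^ex^{3n},\\
V=(1+q^{-1}-q^{-e-1})\,x^{3e+2},\\
W=\sum_{f\in\FF}\sum_{h=1}^{f-1}\mu_fx^{f+h}\Biggl(\frac{(q^2/x)^{\lfloor h/2\rfloor}}{q^{\lceil h/2\rceil}}+2^{s+1}(1-q^{-1})\sum_{\substack{j\geq0\\h-f/2<j<h/2}}(q/x)^j\Biggr),
\end{gather*}
with $V=0$ if $e=\infty$. In characteristic zero all these sums are finite.

\begin{theorem}\label{T:zeta}
Let $\OO$ have residue field of even order $q$, and let $e=\val(2)\leq\infty$. For $\mathrm{Re}(s)>1$, the representation zeta function of $\SL_2(\OO)$ is
\begin{align*}
\zeta(s)={}&\zeta_1(s)+\frac12\sum_{\ep=\pm1}(q+\ep)^{-s}\left(\frac{(q-\ep)(q-1)q^{-s}}{1-x}+\frac{AR}{x}\right)\\
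&+\frac{q\,(q^2-1)^{-s}}{x^2}\Biggl(\frac{x^2+(q-q^{-2}x)U+A\bigl((1-q^{-1})xS+V\bigr)}{1-x}+CS+AW\Biggr).
\end{align*}
If $\OO=\mathbb{F}_q[[t]]$, then $V=0$ and
\begin{gather*}
R=\frac{(q-1)x^2}{q-x^2},\qquad S=\frac{(q-1)x^3}{(1-x^3)(q-x^3)},\qquad U=\frac{x^3}{1-x^3},\\
W=\frac{(q^{-1}x+x^3)R}{1-x^3}+\frac{2^{s+1}RS}{q}.
\end{gather*}
\end{theorem}

\begin{proof}
The sum over $\ep$ is the sum of Proposition~\ref{P:ss} over $r\geq2$, because $\nu_rq^{-(r-1)s}=\mu_rx^{r-1}$.

By Proposition~\ref{P:level}, the rest is $q(q^2-1)^{-s}x^{-2}\sum_{r\geq2}x^rE_r$. We sum the five terms of $E_r$ in turn, using $q^{s+1}=q^2/x$ and $q^{s+2}=q^3/x$.

The constant term gives $x^2/(1-x)$. The next term, summed over $r\geq4n$, gives $(q-q^{-2}x)U/(1-x)$.

In case (I) with $f=2n$ we sum over $r>3n+j$ and $j<n$. This gives
$$
\frac{Ax}{1-x}\sum_{n=1}^e\mu_{2n}x^{3n}\sum_{j<n}p_jq^{2j}=\frac{A(1-q^{-1})xS}{1-x}.
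$$
With $f=2e+1$ we sum over $r\geq3e+j+2$ and $j\leq e$, and obtain
$$
\frac{Aq^{-e}x^{3e+2}}{1-x}\sum_{j\leq e}p_jq^{2j}=\frac{AV}{1-x}.
$$
Case (II) gives $C\sum_nq^{1-n}x^{3n}\sum_{j<n}p_jq^{2j}=CS$.

In case (III), all values $j\geq h/2$ are allowed, and they have total probability $q^{-\lceil h/2\rceil}$. Separating them from the values $j<h/2$ gives $AW$.

Finally let $e=\infty$. The series $R$, $S$ and $U$ are geometric. In the first part of $W$, write $f=2n$ and $n=\lfloor h/2\rfloor+l$ with $l\geq1$. Even $h$ give $x^3R/(1-x^3)$, and odd $h$ give $q^{-1}xR/(1-x^3)$. In the second part, write $h=2j+l'$ and $n=j+l'+l$ with $l,l'\geq1$. The summand becomes
$$
2^{s+1}q^{-1}(q-1)^2\,x^{3j}\,(x^3/q)^{l'}(x^2/q)^{l},
$$
whose sum is $2^{s+1}RS/q$.
\end{proof}

\begin{corollary}\label{C:poles}
The function $\zeta(s)$ depends only on $q$ and $e$. It is a linear combination of $1$, $(q-1)^{-s}$, $(q+1)^{-s}$ and $(q^2-1)^{-s}$ with coefficients in $\mathbb{Q}(2^{-s})$. Its pole at $s=1$ is simple in characteristic zero and double in characteristic two. In both cases $\zeta(-2)=0$.
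\end{corollary}

\begin{proof}
The first two assertions are visible in the formula. If $e<\infty$, the only denominator that can vanish is $1-x$, and the coefficient of $(1-x)^{-1}$ is positive at $s=1$. If $e=\infty$, then $U$ and $S$ also have simple poles at $x=1$, and the coefficient of $(1-x)^{-2}$ is positive.

At $s=-2$ we have $x=q^3$ and $A=C=q-q^{-2}x=0$, and no denominator vanishes. What remains is
$$
q(q^2-1)+\frac{q^3(q-1)(q^2-1)+q(q^2-1)^2}{1-q^3}=0.\qedhere
$$
\end{proof}

In characteristic zero, vanishing at $-2$ is a special case of a theorem of J.~Gonz\'alez-S\'anchez, A.~Jaikin-Zapirain and B.~Klopsch \cite{GJK}.

\begin{corollary}\label{C:algebra}
Let $\OO$ and $\OO'$ have residue fields of the same even order $q$, and let $e\leq e'$ be the respective valuations of $2$. The complex group algebras of $\SL_2(\OO/\pp^r)$ and $\SL_2(\OO'/\pp'^r)$ are isomorphic if and only if $e=e'$ or $r\leq2e$.
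\end{corollary}

\begin{proof}
At levels at most $2e$, the formulas of Propositions~\ref{P:ss} and \ref{P:level} involve only $\nu_f$ for $f\leq2e$ and the probabilities of $j\geq n$ for $n\leq e$. These agree for the two rings, which proves sufficiency.

Conversely, at levels at least $2$, the degrees with odd part $q-1$ are exactly those coming from $\ep=-1$ in Proposition~\ref{P:ss}. So the degrees of $\SL_2(\OO/\pp^r)$ determine the function $A\sum_{2\leq f\leq r}\nu_fq^{-fs}$, and hence each $\nu_f$ with $f\leq r$. If $e<e'$, then $\nu_{2e+1}$ is nonzero for $\OO$ and zero for $\OO'$.
\end{proof}

\section{Application to the quaternion algebra over $F$}\label{S:quaternion}

Let $D$ be the quaternion division algebra over $F$, and let $D^1$ be the kernel of its reduced norm. For an irreducible representation $\pi$ of $D^\times$ or $\GL_2(F)$, let $X(\pi)$ be the group of characters of $F^\times$ that fix $\pi$ under twisting. We use two known results.

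First, the Jacquet--Langlands correspondence matches the irreducible representations of $D^\times$ of degree greater than one with the supercuspidal representations of $\GL_2(F)$, compatibly with twisting \cite[\S56]{BH}. Up to twisting, a supercuspidal representation is of one of two kinds \cite[\S\S15, 19, 20]{BH}.
\begin{itemize}
\item It is attached to a character of the unramified quadratic extension whose restriction $\phi$ to $\LL^1$ has conductor $r\geq1$. The matching representation of $D^\times$ has degree $2q^{r-1}$.
\item It is compactly induced from an extension of $\theta$ to $F[\beta]^\times H$, for a datum $(\tau,\delta,\theta)$ of level $r\geq2$ with $\val(\delta)=1$, that is, with $j=0$. The matching representation of $D^\times$ has degree $(q+1)q^{r-2}$. The representations $\rho(\tau,\delta,\theta)$ parametrize these up to unramified twist, and they have no nontrivial unramified self-twist.
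\end{itemize}

Second, for $\pi$ of degree greater than one, $X(\pi)$ has order $1$, $2$ or $4$. In these three cases $\pi|_{D^1}$ is respectively irreducible, a sum of two inequivalent representations, and twice an irreducible representation. This is due to J.-P.~Labesse and R.~Langlands \cite{LL}; for positive characteristic see \cite{ABPS}.

\begin{theorem}\label{T:quaternion}
With $q$ even and $x=q^{1-s}$, the representation zeta function of $D^1$ is
$$
q+1+\frac{(q^2-1)q^{-s}}{1-x}+(q-1)(q+1)^{-s}\left(\frac1{1-x}+\frac{AM}{x^2}\right),
$$
where
$$
M=\left(\frac{(q-1)x}{1-x}+\frac{2q-1}{3}\right)\sum_{n=1}^e\left(\frac{x^3}{q}\right)^{n}+\frac{q^{-e}x^{3e+2}}{1-x},
$$
and the last term is omitted if $e=\infty$.
\end{theorem}

\begin{proof}
Twist classes of the first kind correspond to the sets $\{\phi,\phi^{-1}\}$ with $\phi\neq1$. The group $X(\pi)$ has order $2$ if $\phi^2\neq1$, and order $4$ otherwise. In either case each character $\phi$ accounts for one representation of $D^1$, of degree $q^{r-1}$. Together with the trivial representation, these give the terms $q+1$ and $(q^2-1)q^{-s}/(1-x)$.

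For $\pi$ of the second kind, restriction to $\OO^\times$ is an isomorphism $X(\pi)\to X(\rho)$. There are $(q-1)^2q^{2r-4}$ representations $\rho$ of level $r$ with $j=0$, and each twist class contains $(q-1)q^{r-2}/|X(\rho)|$ of them. Put $d=(q+1)q^{r-2}$. The contribution of a class, multiplied by $|X(\rho)|$, is $d^{-s}$ if $X(\rho)$ is trivial and $2^{s+2}d^{-s}$ otherwise. So level $r$ contributes
$$
(q-1)q^{r-2}d^{-s}(1+A\,b_r),
$$
where $b_r$ is the probability, given $j=0$, that $X(\rho)\neq1$.

By Proposition~\ref{P:structure}, when $j=0$ the least conductor $f$ of a nontrivial self-twist falls under case (I) or (II), and in both cases $X^-$ is trivial. Case (I) means $3f<2r$, and has probability $\mu_f$ by Lemma~\ref{L:average}. Case (II) means $f=2n$ and $r=3n$, and has probability
$$
q^{1-n}\left(\frac12+\frac{q-2}{6q}\right)=\frac{2q-1}{3q^n}.
$$
Summing over $r$ gives $\sum_rb_rx^r=M$.
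\end{proof}

\section{Remarks on small levels}\label{S:remarks}

For $q=2$, Propositions~\ref{P:ss} and \ref{P:level} give the following degrees, where $n\times d$ denotes $n$ representations of degree $d$.
$$
\begin{array}{c|l|l}
\text{level}&\mathbb{F}_2[[t]]&\mathbb{Z}_2\\ \hline
2&2\times1,\ 1\times2,\ 4\times3&2\times1,\ 1\times2,\ 4\times3\\
3&8\times3,\ 3\times4,\ 2\times6,\ 1\times12&4\times2,\ 8\times3,\ 2\times4,\ 6\times6\\
4&4\times4,\ 16\times6,\ 5\times8,&16\times3,\ 20\times6,\ 6\times8,\\
&\quad8\times12,\ 1\times24&\quad2\times12,\ 2\times24
\end{array}
$$
For $\mathbb{Z}_2$ the formulas give $23\cdot2^{r-3}$ representations of each level $r\geq4$, in agreement with the classification in \cite{NW}. The two columns first differ at level $3=2e+1$, as Corollary~\ref{C:algebra} requires.

The double pole in characteristic two also has a simple explanation. In characteristic zero, $|X(\rho)|$ is bounded by $2q^e$. In characteristic two, by \eqref{E:all}, a proportion $q^{1-3n}$ of the representations of nilpotent type have at least $q^n$ self-twists, for each $n\leq r/4$. At $s=1$ a representation is weighted by $|X(\rho)|^3$. Each of these roughly $r/4$ values of $n$ therefore contributes a comparable amount at level $r$.

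\end{document}
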